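# Convergence of stability ordered cycle expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose that stability ordered cycle expansions be cut off with an error function of $\ln\Lambda$, and prove that the error is then a power of the cutoff $\Lambda_{\max}$. For expanding interval maps with arbitrary pruning, the exponent can be brought arbitrarily close to its best possible value, 1. In contrast, the sharp cutoff and its usual smoothing give no power law for generic smooth hyperbolic maps. For $C^r$ expanding circle maps, $2\le r<\infty$, their error is at most $\exp(-c\sqrt{\ln\Lambda_{\max}\ln\ln\Lambda_{\max}})$, and generically only the constant can be improved.

---

Long time averages in a chaotic system can be computed from its unstable periodic orbits, by expanding a dynamical zeta function [1] as a sum over combinations of cycles [2]. The sum converges only conditionally, so the order of its terms is part of the method. Ordering by length gives exponential convergence in uniformly hyperbolic systems, but it calls for many very unstable cycles, which are hard to find and contribute little.

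Dettmann and Morriss [3] proposed keeping instead all terms whose stability $\Lambda$ lies below a cutoff $\Lambda_{\max}$. A truncation of this kind had been used by Dahlqvist and Russberg [4]. Reference [3] argues that the error in a hyperbolic system should be a power of the cutoff, and fits $\Lambda_{\max}^{-0.69}$ to the RMS normalization error of the strong field Lorentz gas. Dettmann and Cvitanović [5] asked for rigorous bounds and suggested smoothing the cutoff, for which the textbook choice is the factor $1-(\Lambda/\Lambda_{\max})^2$ [6]. The method remains in use [7], but we know of no published proof of its rate of convergence. In this paper we show that the power law generically fails for both cutoffs, find the rate that replaces it, and give a cutoff that restores it.

For a prime cycle $p$ of a map $f$, let $n_p$ be the period, $\Lambda_p=e^{\ell_p}$ the modulus of the product of the expanding eigenvalues, and $A_p$ the sum of a real observable $A$ along the cycle. A pseudocycle $\pi$ is a finite, possibly empty, set of distinct prime cycles. The quantities $n_\pi,\ell_\pi,A_\pi$ are sums over its members, and $t_\pi=(-1)^{|\pi|}e^{-\ell_\pi}$. We call $e^{-\ell}$ the weight of a cycle or pseudocycle. With $L=\ln\Lambda_{\max}$ and a cutoff function $w$ vanishing for $\ell>L$, the truncated expansions are
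$$S[B]=\sum_\pi t_\pi B_\pi\,w(\ell_\pi),\qquad B_\pi=1,\ n_\pi\ \text{or}\ A_\pi .\tag{1}$$
The normalization error is $|S[1]|$. The averaging error is $|S[A]/S[n]-\langle A\rangle|$, where $\langle A\rangle$ is the average in the natural (SRB) measure. The usual cutoffs belong to the family
$$w(\ell)=\bigl(1-e^{2(\ell-L)}\bigr)^b\quad(\ell\le L),\qquad b=0,1,2,\dots,\tag{2}$$
with $b=0$ in Ref. [3] and $b=1$ in Ref. [6].

We consider two classes of systems. A *hyperbolic map* is a $C^r$ map, $r\ge2$, which is either an expanding map of a compact connected manifold or a diffeomorphism on a nontrivial mixing hyperbolic attractor. Its observables are Hölder continuous. An *interval map* has finitely many branches, each $C^2$ up to its endpoints, with $\inf|f'|>1$ and a unique absolutely continuous invariant probability measure. Its observables are piecewise continuous and of bounded variation. Interval maps need not be Markov, so they may have infinitely many pruning rules.

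The edge of (2) has bounded width in $\ell$, which leaves the sum sensitive to very fine structure in the distribution of stabilities. We suppress this by letting the width grow as $\sqrt L$.

*Error function truncation: fix $0<\epsilon<1/2$, keep the pseudocycles with $\Lambda_\pi\le\Lambda_{\max}$, and multiply each by*
$$w(\ell)=\tfrac12\operatorname{erfc}\frac{\ell-(1-\epsilon)L}{\epsilon\sqrt L}.\tag{3}$$

This needs exactly the same cycles as the sharp cutoff, and no symbolic dynamics. Our results are as follows.

*Result 1. With the cutoff (3), both errors are $O(\Lambda_{\max}^{-1+2\epsilon})$ for every interval map. For every hyperbolic map they are $O(\Lambda_{\max}^{-\gamma})$ for some $\gamma>0$.*

*Result 2. Fix a cutoff (2) and an integer $r\ge2$. Every $C^r$ hyperbolic map has a $C^r$ neighbourhood $\mathcal U$ and a constant $C_\ast$ such that, for a residual set of $f\in\mathcal U$,*
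$$|S[1]|\ge\exp\bigl(-C_\ast\sqrt{L\ln L}\bigr)\quad\text{along a sequence }L\to\infty.\tag{4}$$
*A bound of the same form holds for the RMS of $S[1]$ over any one-parameter family in $\mathcal U$ which contains such an $f$ and is Lipschitz in the $C^1$ norm. It also holds, generically, for the averaging error of a given Lipschitz observable whose cycle averages $A_p/n_p$ are not all equal. For $r=\infty$ these statements hold with $C_\ast$ replaced by any prescribed function of $L$ tending to infinity.*

*Result 3. With a cutoff (2), both errors are $O(\exp(-c\sqrt{L\ln L}))$ for some $c>0$ in each of the following cases: for every hyperbolic map if $b\ge1$; for every $C^2$ expanding circle map if $b=0$; and, if $b=0$, for every hyperbolic map which has constants $C,c>0$ with*
$$\sum_{n_p=n,\ \ell_p\in I}\Lambda_p^{-1}\le C\bigl(|I|^c+e^{-cn}\bigr)\quad\text{for all }n\text{ and all intervals }I.\tag{5}$$

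The rate in (4) is slower than every power of $\Lambda_{\max}$. It is known from the theory of Beurling's generalized primes, which has been applied to pseudocycles before [8]. Hilberdink and Lapidus [9] obtained this rate for the count of generalized integers, assuming a power saving in the count of primes. Such savings are available in some dynamical settings from Dolgopyat's estimates [10,11]. Our proof of Result 3 does not need them, and so reaches all hyperbolic attractors. Broucke, Debruyne and Vindas [12] showed that the rate of Ref. [9] is attained by a specially constructed sequence of primes. Stabilities cannot be assigned freely, and Result 2 uses a different argument. Result 1 adapts the error function smoothing that Berry and Keating [13] applied to the periods in semiclassical sums.

The rest of the paper gives the proofs. The letters $C,c>0$ and $0<\theta<1$ denote constants independent of the cutoff and the periods. Let $\psi$ be the logarithm of the unstable Jacobian, write $\psi_n,A_n$ for sums over $n$ iterates, and put $Z_n(s,\beta)=\sum_{f^nx=x}e^{-(1+s)\psi_n(x)+\beta A_n(x)}$. Then
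$$\zeta^{-1}(z,s,\beta)=\sum_\pi t_\pi z^{n_\pi}e^{-s\ell_\pi+\beta A_\pi}=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}Z_n(s,\beta)\Bigr).\tag{6}$$
We use five standard properties of hyperbolic maps [1,14–16].

(i) There are $\lambda>0$ and a Lipschitz constant $K\ge2$, valid for all nearby maps, with $\lambda n_p\le\ell_p\le n_p\ln K$. By expansivity, distinct fixed points of $f^n$ are at least $cK^{-n}$ apart.

(ii) A Markov partition codes $f$ by a mixing subshift of finite type. Points of period $n$ correspond one to one, apart from boundary orbits of total weight $O(\theta^n)$. Without changing sums over cycles, $\psi$ and $A$ may be taken to be functions of one-sided sequences which vary by $O(\theta^m)$ on a cylinder $u$ of length $m$. The natural measure $\mu_u$ of this cylinder is within a constant factor of $e^{-\psi_m}$ on it.

(iii) Uniformly for small complex $s,\beta$, we have $Z_n=e^{nP(s,\beta)}+O(\theta^n)$ with $P$ analytic. At the origin $P=0$ and $\partial_\beta P=\langle A\rangle$, and $\partial_\beta^2P>0$ unless all $A_p/n_p$ are equal.

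(iv) For $q\le n$, the fixed points of $f^n$ that follow the orbit of $x$ for $q$ steps, within a fixed small distance, have total weight at most $Ce^{-\psi_q(x)}$.

(v) The cycles of a nearby map $g$ are the unique continuations of those of $f$. Their points and unstable spaces move by $O(\|g-f\|_{C^1})$, so $\ell_p$ changes by $O(n_p\|g-f\|_{C^1})$.

By (iii), $\zeta^{-1}$ is $1-ze^P$ times a function that is analytic and nonzero for $|z|<1/\theta$. The length ordered expansions therefore converge exponentially, to limits satisfying
$$S_\infty[1]=0,\qquad S_\infty[n]\ne0,\qquad S_\infty[A]=\langle A\rangle S_\infty[n].\tag{7}$$
For Results 1 and 3 it thus suffices to bound $S[B]-S_\infty[B]$. Property (iii) also gives
$$\sum_{n_\pi\le n}|t_\pi|\le\exp\sum_{j\le n}Z_j(0,0)/j\le Cn.\tag{8}$$

For interval maps we use the theorem of Baladi and Keller [17]. For a complex weight function $g$ of bounded variation, $\zeta^{-1}$ is analytic in the disc $|z|\sup|g|<1$. Its zeros there are the inverse eigenvalues, with multiplicity, of the transfer operator on functions of bounded variation.

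Take $g=|f'|^{-1-s}e^{\beta A}$. The disc contains $z=1$ whenever $\operatorname{Re}s>-1$ and $\beta$ is small. Since (6) is jointly analytic in $(z,s,\beta)$ for small $z$, Hartogs' lemma makes it jointly analytic throughout. At $s=\beta=0$ we have the Perron–Frobenius operator. Its spectral radius is 1, and 1 is a simple eigenvalue with $\beta$-derivative $\langle A\rangle$. Hence $Z_n(0,0)$ is bounded and (7) holds again.

We now prove Result 1. The series $F(s)=\sum_\pi t_\pi B_\pi e^{-s\ell_\pi}$ converges absolutely for $\operatorname{Re}s>0$. It equals $\zeta^{-1}$, or its derivative in $z$ or $\beta$, at $z=1$, $\beta=0$. It therefore continues analytically to a neighbourhood of a rectangle $-\eta\le\operatorname{Re}s\le0$, $|\operatorname{Im}s|\le y_0$, with $F(0)=S_\infty[B]$. For a hyperbolic map $\eta$ and $y_0$ are small. For an interval map any $\eta<1$ and any $y_0$ will do.

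Fix a small $\sigma>0$ and extend formula (3) to $\ell>L$. Since $\operatorname{erfc}x\le e^{-x^2}$ for $x\geq0$, we have $w(\ell)\le e^{-L-\sigma(\ell-L)}$ there. By absolute convergence of $F(\sigma)$, the added terms total $O(e^{-(1-\sigma)L})$. The Laplace representation of the error function turns the extended sum into
$$\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}F(s)\exp\Bigl\{L\bigl[(1-\epsilon)s+\epsilon^2s^2/4\bigr]\Bigr\}\frac{ds}{s}.$$

Push the part with $|\operatorname{Im}s|\le y_0$ to $\operatorname{Re}s=-\eta$, picking up the residue $F(0)$. On the displaced segment the square bracket has real part at most $-\eta(1-\epsilon-\epsilon^2/4)$. On the rest of the contour its real part is at most $\sigma-\epsilon^2(\operatorname{Im}s)^2/4$. The function $F$ is bounded on this contour, which does not depend on $L$. As $\sigma$ is arbitrary, $S[B]-S_\infty[B]=O(e^{-\gamma L})$ for every
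$$\gamma<\min\{\eta(1-\epsilon-\epsilon^2/4),\ \epsilon^2y_0^2/4\}.$$
For interval maps this allows $\gamma=1-2\epsilon$, which proves Result 1.

No exponent larger than 1 is possible. For the doubling map of the circle, $\prod_p(1-z^{n_p})=(1-2z)/(1-z)$, so the $t_\pi$ of length $n\ge1$ add up to $-2^{-n}$. Any nonincreasing cutoff function then gives
$$S[1]=\sum_{n\ge1}2^{-n}[w(0)-w(n\ln2)]\ge w(0)/\Lambda_{\max}.$$

We turn to Result 2. The idea is to move the stabilities of many cycles of one period in step, leaving nearly all others alone, and to isolate the pseudocycles built only from the moving cycles. Take $\mathcal U$ small enough that (i) holds throughout it. For a large integer $n$ put
$$k=\Bigl\lfloor\frac{\lambda n}{20\ln n}\Bigr\rfloor,\qquad\delta=K^{-4n},\qquad\xi=\delta^{-r}.$$
Fix a smooth function $\chi$ equal to 1 on $[0,\lambda/4]$ and vanishing outside $[-\lambda/2,\lambda/2]$. For $\lambda nk\le L_0\le nk\ln K$ define
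$$G=\sum_\pi t_\pi e^{i\xi\ell_\pi}\chi(\ell_\pi-L_0).$$
Only terms with $n_\pi\le Cn^2$ occur, so $G$ depends continuously on the map.

As a function of $L$, the cutoff (2) is sent by $\partial_L(\partial_L+2)\cdots(\partial_L+2b)$ to a point mass $2^bb!$ at $L=\ell$. Integration by parts therefore gives
$$|G|\le C\xi^{b+1}\int_{|L-L_0|\le\lambda}|S[1]|\,dL.\tag{9}$$
Suppose that
$$|G|>e^{-\lambda n/2}.\tag{10}$$
Then $|S[1]|\ge K^{-5r(b+1)n}$ at some $L\ge\lambda^2n^2/(21\ln n)$. For this $L$ we have $n\le5\lambda^{-1}\sqrt{L\ln L}$, which gives (4) with $C_\ast=25r(b+1)\lambda^{-1}\ln K$. The maps satisfying (10) for some $n\ge n_0$ and some $L_0$ form an open set. By Baire's theorem, it remains to show that this set is dense for every $n_0$.

Let $f\in\mathcal U$ and take $n$ large. By (iii), the prime cycles of period $n$ have total weight at least $1/(2n)$, since repeats of shorter cycles contribute exponentially little to $Z_n$. Sort them by $\ell_p$ into $O(nk)$ intervals of length $\lambda/(4k)$, and by $\xi\ell_p$ modulo $2\pi$ into $7k$ equal arcs. One of the resulting classes, $\mathcal Q$, has weight $W\ge n^{-4}$. Let $[\ell_0,\ell_0+\lambda/(4k)]$ be its interval and set $L_0=k\ell_0$.

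Choose a point $x_p$ on each $p\in\mathcal Q$. By (i), the balls of radius $\delta$ about these points are disjoint. They contain no other periodic point of period $n'<2n$. Indeed, if $y$ is such a point in the ball about $x_p$, then
$$d(f^{n'}x_p,x_p)\le(K^{n'}+1)\delta\le2K^{-2n}.$$
Both points on the left are fixed by $f^n$, so by (i) they coincide. Then $x_p$ and $y$ are both fixed by $f^{n'}$, and (i) gives $y=x_p$.

Call a prime cycle outside $\mathcal Q$ *spoiled* if it enters one of the balls. It has period at least $2n$ and follows some $p\in\mathcal Q$ closely for $2n$ steps. By (iv), the spoiled cycles of any one period have total weight at most $C\sum_{p\in\mathcal Q}\Lambda_p^{-2}\le Ce^{-\lambda n}$. By (8), the pseudocycles of length at most $Cn^2$ with a spoiled member have total weight $O(n^4e^{-\lambda n})$.

Let $d_u$ be the unstable dimension, and let $\varphi$ be a smooth function supported inside the unit ball and equal to 1 near the origin. For $0\le\kappa\le2\pi/\xi$ define $\Phi_\kappa$ to be the identity outside the balls, and
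$$\Phi_\kappa(y)=y+(e^{\kappa/d_u}-1)\,\varphi(y/\delta)\,y$$
in normal coordinates centred at each $x_p$. Its distance from the identity is $O(\kappa)$ in $C^1$ and $O(\kappa\delta^{1-r})=O(\delta)$ in $C^r$. Thus $f_\kappa=f\circ\Phi_\kappa$ tends to $f$ in $C^r$ as $n\to\infty$.

Each $p\in\mathcal Q$ remains a cycle of $f_\kappa$. Its stability matrix is multiplied by the scalar $e^{\kappa/d_u}$, so $\ell_p$ increases by exactly $\kappa$. The other unspoiled cycles are unchanged. By (v), no weight of length at most $Cn^2$ changes by more than a factor 2. The shift by $\kappa$ is negligible except in the phase, and we obtain
$$G(f_\kappa)=\sum_jG_je^{ij\xi\kappa}+O(n^Ce^{-\lambda n}).\tag{11}$$
Here $G_j$ is the contribution to $G(f)$ of the pseudocycles with no spoiled member and exactly $j$ members in $\mathcal Q$.

Any $k$ members of $\mathcal Q$ have total $\ell$ in $[L_0,L_0+\lambda/4]$, where $\chi=1$. A further cycle would add at least $\lambda$ and make $\chi$ vanish. So $G_k$ is a sum over the $k$-element subsets of $\mathcal Q$. All of these have the same sign, and their phases lie in an arc of length 1. Consequently
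$$|G_k|\ge\frac12\,\frac{(W-ke^{-\lambda n})^k}{k!}\ge\frac12n^{-5k}\ge\frac12e^{-\lambda n/4}.$$
Multiplying (11) by $e^{-ik\xi\kappa}$ and averaging over $\kappa$ extracts $G_k$. Hence some $f_\kappa$ satisfies (10), and (4) is proved.

The other statements of Result 2 need only small changes. Let $f_a$, $0\le a\le1$, be a Lipschitz family with $f_{a_0}$ satisfying (10) for infinitely many $n$. By (v) and (8), $G$ changes by $O(n^C/\xi)$ over $|a-a_0|\le\xi^{-2}$. Its RMS over the family is therefore at least $e^{-\lambda n/2}/(2\xi)$. By Minkowski's inequality, (9) also holds between RMS values, and the bound follows.

For averages, insert $B_\pi=A_\pi-n_\pi\langle A\rangle$ in $G$ and in (9). The hypothesis on $A$ persists in a small $\mathcal U$. Property (iii) with $\beta=iy/\sqrt n$ shows that the weighted distribution of $B_p/\sqrt n$ tends to a nondegenerate centred Gaussian. The cycles with $B_p\ge1$ thus have weight at least $1/(3n)$. Choosing $\mathcal Q$ among them preserves the lower bound on $G_k$.

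By (v), a change of map of size $1/\xi$ alters $A_p/n_p$ and the convex function $P(0,\beta)$ by $O(1/\xi)$. Difference quotients at $\beta=\pm\xi^{-1/2}$ show that $\langle A\rangle$ changes by $O(\xi^{-1/2})$, so (11) is unaffected. The averaging error is $|S[B]/S[n]|$, and $|S[n]|\le CL^2$ by (8), which gives the claim. Finally, for $C^\infty$ maps we let the exponent $r$ in $\xi=\delta^{-r}$ tend to infinity with $n$ as slowly as required. Then $f_\kappa\to f$ in every $C^r$ norm. This completes Result 2.

To prove Result 3, put
$$m=\lceil\sqrt{L\ln L}\,\rceil,\qquad N=L/(2\ln K),\qquad R=L^{1/(8m)}.$$
Then $R\to1$, $R^{2m}=L^{1/4}$ and $R^{-N}\le e^{-cm}$. The main step is to show that the signs in the expansion still cancel when rapidly varying phases are inserted:
$$\Bigl|\sum_{n_\pi=n}t_\pi e^{i\xi\ell_\pi+i\beta A_\pi}\Bigr|\le Ce^{-cm}\tag{12}$$
for $N<n\le L/\lambda$ and all real $|\xi|\le\theta^{-m/2}$, $|\beta|\le1$. We use a Hilbert–Schmidt bound on a high power of the transfer matrix, a device familiar from Naud's work on resonances [18].

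The sum in (12) is the coefficient of $z^n$ in (6), with $Z_j=Z_j(-i\xi,i\beta)$. Using (ii), replace $\psi$ and $A$ on each cylinder of length $m+1$ by their values at one of its points. Define a matrix $M$ indexed by the allowed words of length $m$. Its entry $M_{uv}$ is the value of $e^{-(1-i\xi)\psi+i\beta A}$ on the cylinder of length $m+1$ that begins with $u$ and ends with $v$, and is zero if there is no such cylinder. For $j\le n$,
$$Z_j=\operatorname{tr}M^j+r_j+O(L\theta^{m/2}),$$
where $r_j=O(\theta^j)$ accounts for the boundary orbits. In particular $|\operatorname{tr}M^j|\le C$.

Only $j\le n$ affects the coefficient. Truncating the exponent in (6) there, Cauchy's formula on $|z|=1$ shows that the last error term changes the coefficient by at most $L^C\theta^{m/2}$. It remains to treat
$$\det(1-zM)\exp\Bigl(-\sum_{j\le n}r_jz^j/j\Bigr),$$
whose second factor is bounded on $|z|=R$.

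At most one path of $m$ steps leads from $u$ to $v$, so $|(M^m)_{uv}|\le C\mu_u$. After conjugation by the diagonal matrix $\sqrt{\mu_u}$, the entries are at most $C\sqrt{\mu_u\mu_v}$. Since $\sum_u\mu_u=1$, Schur's inequality gives $\sum|\nu|^{2m}\le C$, where $\nu$ runs over the eigenvalues of $M$.

For every complex $y$ and integer $q\ge2$,
$$\ln|1-y|+\operatorname{Re}\sum_{j<q}y^j/j\le4(2+\ln q)|y|^q.$$
For $|y|\le1-1/q$ this follows from the series for the logarithm, and otherwise from $|y|^j\le4|y|^q$ for $j\le q$. Put $q=2m$ and $y=z\nu$, and sum over $\nu$. With the bound on the traces, this gives
$$\ln|\det(1-zM)|\le CL^{1/4}\ln m=o(m)\qquad(|z|=R).$$
Cauchy's formula supplies the factor $R^{-n}\le e^{-cm}$, which proves (12).

We next insert the observable and the cutoff. Write $A_\pi=(e^{i\beta A_\pi}-1)/(i\beta)+O(\beta L^2)$ with $\beta=e^{-cm/2}$. Then (8) and (12) show, for all three choices of $B$ and some $c_0>0$, that
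$$\sum_{n_\pi=n}t_\pi B_\pi e^{i\xi\ell_\pi}=O(T^{-2})\quad\text{for }|\xi|\le T,\qquad T=e^{c_0m}.\tag{13}$$
The terms of (1) with $n_\pi\le N$ have $\ell_\pi\le L/2$, so $w=1+O(e^{-L})$ on them. They reproduce the length ordered expansion and give $S_\infty[B]+O(e^{-cL})$.

For the terms with $N<n_\pi\le L/\lambda$, set $w=0$ below $\ell=-1$. Let $\tilde w$ be the convolution of $w$ with the Fejér kernel $(1-\cos Tx)/(\pi Tx^2)$. This is a superposition of exponentials $e^{i\xi\ell}$ with $|\xi|\le T$ and total mass $O(LT)$, so by (13) it contributes $O(L^2/T)$. The kernel has mass $O(T^{-1/2})$ outside $|x|\le T^{-1/2}$. Hence $|w-\tilde w|\le CT^{-1/2}$ for $\ell\ge0$, except when $b=0$ and $|\ell-L|\le T^{-1/2}$. Together with (8), this proves Result 3 for $b\ge1$.

For $b=0$ we must also bound the weight of the pseudocycles in this window. Consider first those containing a prime cycle of period greater than $m$. Summing over that cycle by (5), and over the remaining members by (8), gives at most $CL^2(T^{-c/2}+e^{-cm})$. The others have $n_\pi>N$ and only short members, so their weight is at most
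$$R^{-N}\prod_{n_p\le m}(1+R^{n_p}/\Lambda_p)\le R^{-N}\exp(CR^m\ln m)\le Ce^{-cm}.$$
This proves Result 3 under condition (5).

Finally, we treat expanding circle maps. Cut the circle at a fixed point and label the inverse branches of the iterates on $[0,1]$ by words, with $h_{uv}=h_u\circ h_v$. Put $I_u=h_u[0,1]$ and $\psi_u=-\ln|h_u'|$. Then $\psi_{uv}=\psi_u\circ h_v+\psi_v$. By bounded distortion, $|\psi_u'|\le C$ and $e^{-\psi_u}$ is within a constant factor of $|I_u|$. It follows that $|\psi'_{uv}-\psi'_v|\le C\theta^{|v|}$. Thus $\psi_u'$ converges uniformly to a function $X_\omega$ as $u$ runs through the suffixes of a left-infinite word $\omega$.

Suppose first that $X_\omega=X$ does not depend on $\omega$. The constant backward orbit of the fixed point gives $X(0)=X(1)$, and $X$ satisfies $f'\,(X\circ f)=X+\psi'$. Integrating round the circle gives $(\deg f-1)\int X=0$. So $X=U'$ for a function $U$ on the circle, and $\psi-U\circ f+U$ is constant. Then $\ell_p$ is proportional to $n_p$. The sharp cutoff is just length ordering, whose error $O(e^{-cL})$ is smaller than claimed.

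Otherwise two of the $X_\omega$ differ by a fixed positive amount on some $I_v$. Take long suffixes of these two words, of equal length, and append $v$ to each. We obtain words $\alpha_1,\alpha_2$ of a common length $m_0$, and $D>0$, such that
$$|\psi'_{u_1\alpha_1}-\psi'_{u_2\alpha_2}|\ge D\quad\text{on }[0,1]\text{, for all words }u_1,u_2.\tag{14}$$
This is the nonintegrability condition of Ref. [10]. We deduce (5) from it by a branching argument, in the spirit of the nonconcentration estimates of Bourgain and Dyatlov [19].

Write a word of length $n$ as $yuv$ with $|u|=|v|=q=\lfloor n/3\rfloor$, and put $x_v=h_vh_y(0)$. Its periodic orbit has weight at most $C|I_y||I_u||I_v|$, and
$$\ell(yuv)=\psi_y(h_u(0))+\psi_u(x_v)+\psi_v(h_y(0))+O(\theta^q).$$
Fix $y$, and choose $u,v,v'$ independently with probabilities $|I_u|,|I_v|,|I_{v'}|$. It suffices to bound the probability $\mathsf p$ that $\ell(yuv)\in I$. By the Cauchy–Schwarz inequality, $\mathsf p^2$ is at most the probability that both $\ell(yuv)$ and $\ell(yuv')$ lie in $I$. In that event
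$$Y(u)=\psi_u(x_v)-\psi_u(x_{v'})$$
lies in an interval $J$, independent of $u$, of length $\rho=2|I|+C\theta^q$. We may assume that $\rho$ is small. The event $|x_v-x_{v'}|\le\sqrt\rho$ has probability $O(\sqrt\rho)$, so fix $v,v'$ outside it.

Reveal $u$ from the right in blocks of $m_0$ letters. After $j$ blocks, compare any completion whose next block is $\alpha_1$ with any completion whose next block is $\alpha_2$. By (14), their values of $Y$ differ by at least $DK^{-jm_0}\sqrt\rho$. For a small $c$ this exceeds $\rho$ during the first $c\ln(1/\rho)$ steps, and these steps fit within $u$ because $\rho\ge\theta^q$. At each such step one of the two blocks therefore rules out $Y\in J$. Each block has conditional probability bounded below, by bounded distortion. Hence $\mathsf p^2\le C\rho^c$. Summing over $y$ gives (5) and completes Result 3.

These results support ordering by stability, provided the edge of the cutoff is wide enough. They do not cover the strong field Lorentz gas itself, whose map is singular, and they do not conflict with a fit over the range $\Lambda_{\max}\le600$ used in Ref. [3]. The proof of Result 1 needs only absolute convergence of $F$ for $\operatorname{Re}s>0$, analyticity at $s=0$ and the identities (7), so it applies to any billiard or flow for which these can be established. We leave open whether (5) holds for general nonlinear attractors in higher dimensions, and whether the sharp cutoff gives a power law for real analytic maps, where the local perturbations behind Result 2 are unavailable.

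---

[1] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, Reading, 1978).

[2] R. Artuso, E. Aurell and P. Cvitanović, Nonlinearity **3**, 325 (1990).

[3] C. P. Dettmann and G. P. Morriss, Phys. Rev. Lett. **78**, 4201 (1997).

[4] P. Dahlqvist and G. Russberg, J. Phys. A **24**, 4763 (1991).

[5] C. P. Dettmann and P. Cvitanović, Phys. Rev. E **56**, 6687 (1997).

[6] P. Cvitanović, R. Artuso, R. Mainieri, G. Tanner and G. Vattay, *Chaos: Classical and Quantum* (ChaosBook.org), chapter "Cycle expansions".

[7] "Testing periodic-orbit theory on a chaotic baroclinic wave", arXiv:2612.12065 (2026).

[8] See J. Bolte, "Some studies on arithmetical chaos in classical and quantum mechanics", arXiv:chao-dyn/9305005, and references therein.

[9] T. W. Hilberdink and M. L. Lapidus, Acta Appl. Math. **94**, 21 (2006).

[10] D. Dolgopyat, Ann. Math. **147**, 357 (1998).

[11] M. Pollicott and R. Sharp, Amer. J. Math. **120**, 1019 (1998).

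[12] F. Broucke, G. Debruyne and J. Vindas, "Beurling integers with RH and large oscillation", arXiv:2004.11501.

[13] M. V. Berry and J. P. Keating, Proc. R. Soc. Lond. A **437**, 151 (1992).

[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. **470** (Springer, Berlin, 1975).

[15] W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[16] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[17] V. Baladi and G. Keller, Commun. Math. Phys. **127**, 459 (1990); D. Ruelle, *Dynamical Zeta Functions for Piecewise Monotone Maps of the Interval* (AMS, Providence, 1994).

[18] F. Naud, "Density and localization of resonances for convex co-compact hyperbolic surfaces", arXiv:1203.4378.

[19] J. Bourgain and S. Dyatlov, Geom. Funct. Anal. **27**, 744 (2017).
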